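\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cs}{\mathrm{C}^*}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Prescribed $K$-theory from a single blow-up]{Minimal $\mathbb{Z}$-actions and orbit-breaking algebras with prescribed $K$-theory from a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 46L35, 46L80}
\keywords{minimal homeomorphisms, orbit-breaking, range of the Elliott invariant}

\begin{document}

\begin{abstract}
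Deeley, Putnam and Strung determined the $K$-groups of crossed products by minimal homeomorphisms of spaces with finitely generated $K$-theory, and realized all of them by uniquely ergodic systems with projectionless classifiable crossed products. We give a short proof. It rests on one explicit construction, in which an invariant line of a minimal diffeomorphism of the three-sphere is blown up with a prescribed fibre and monodromy. No skew products or Hilbert cube manifolds are needed, and the resulting spaces have dimension at most three. We also reprove their two realization theorems for orbit-breaking algebras, with a short exact sequence argument in place of excision and the computation of boundary maps.
\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism of a compact metric space determines a $\Cs$-algebra, its crossed product, and it is an old problem to say which algebras arise in this way. For minimal homeomorphisms of the Cantor set the answer is given in terms of dimension groups \cite{Put89,HPS}. An important tool in that work was Putnam's orbit-breaking subalgebra, obtained by cutting the orbits which pass through a given closed set. These subalgebras have since become a source of examples themselves. They can have trivial $K_1$-group, which the crossed products cannot, and the Jiang--Su algebra is one of them \cite{DPS-Z}.

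Classification turns the problem into one about invariants. We use the word \emph{classifiable} for the infinite-dimensional, unital, separable, simple $\Cs$-algebras of finite nuclear dimension in the UCT class. Such an algebra is determined by its Elliott invariant, that is, by ordered $K$-theory, traces and the pairing between them \cite{EGLN,GLN,TWW}. The task is then to build minimal systems with a given invariant.

The main result of Deeley, Putnam and Strung on crossed products \cite{DPS} is the following. It is proved here as Proposition~\ref{prop:necessary} and Theorem~\ref{thm:main}.

\medskip
\emph{The $K$-groups of crossed products by minimal homeomorphisms of spaces with finitely generated $K$-theory are exactly the pairs $(\Z^d\oplus F_0,\Z^d\oplus F_1)$ with $d\geq1$ and $F_0,F_1$ finite abelian. Each pair is realized by a uniquely ergodic system on a connected space, whose crossed product is classifiable and has no non-trivial projections, and for which the trace and the order on $K_0$ are given by the first coordinate.}
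\medskip

The same paper contains two realization theorems for orbit-breaking algebras, which are our Theorems~\ref{thm:projless} and~\ref{thm:rr0}.

\medskip
\emph{For countable abelian groups $G_0,G_1$ and a finite-dimensional simplex $\Delta$, there is a classifiable orbit-breaking algebra with $K$-groups $(\Z\oplus G_0,G_1)$, trace space $\Delta$, and no non-trivial projections.}

\medskip
\emph{For countable abelian groups $G_0,G_1$ and a non-cyclic simple dimension group $H$, there is a classifiable orbit-breaking algebra of real rank zero with $K$-groups $(H\oplus G_0,G_1)$ and order determined by $H$.}
\medskip

The original proof of the first theorem has several stages. In \cite{DPS-Z}, a minimal diffeomorphism of an odd sphere is modified along an invariant line, giving a minimal system on a space $Z$ with the $K$-theory of a point. In \cite{DPS-K}, further $K$-theory is introduced by multiplying $Z$ by a Hilbert cube manifold. Minimality on the product, and control of the map induced on $K$-theory, then need new approximation arguments in the manner of Glasner--Weiss \cite{GW} and Fathi--Herman \cite{FH}, together with the local contractibility of the homeomorphism group of a Hilbert cube manifold. The orbit-breaking theorems use in addition Putnam's excision sequence \cite{Put98}, an analysis of its boundary maps, and the systems of \cite{DPS-NH}.

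Our observation is that the first stage can do all the work. While the line is being blown up, any path-connected compact metric space $W$ can be inserted along it, with monodromy any homeomorphism $\beta$ that has a fixed point. The new system has the $K$-theory of the suspension of $(W,\beta)$. It agrees with the old one on a dense set of full measure, so minimality and the invariant measures are simply inherited. Three choices then give the three theorems: a wedge of circles and suspended finite sets, a cone, and a cone inserted along an orbit of a Cantor system in place of a line.

No result of \cite{DPS-Z,DPS-NH,DPS-K,DPS} is used. As in those papers, we take as given the minimal diffeomorphisms of $S^3$ \cite{FH,Wind}, the realization of dimension groups by Cantor systems \cite{HPS}, and the general theory of classifiable $\Cs$-algebras.

Several ideas are borrowed. The invariant line, its tube, and the removal of the top class of the sphere by an inverse limit of radial blow-ups are from \cite{DPS-Z}. Lemma~\ref{lem:tube} replaces the Baire category argument of that paper by a dimension count. The module $\Z[x]/(1+x+\dots+x^{n-1})$ is the source of torsion in \cite{DPS} too. Inserting fibres by closing up the graph of a discontinuous function is the classical semicocycle construction; see \cite{DD}, and \cite{GM} for arbitrary compact fibres. Orbit-breaking algebras have been studied as partial crossed products or Cuntz--Pimsner algebras in \cite{Gef,AAF,Ket}, and we adopt this point of view in order to use Exel's exact sequence \cite{Exel}.

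The broader question of groupoid models has advanced since \cite{DPS}. Following Li \cite{Li}, untwisted principal models have been given for UCT Kirchberg algebras by Evington and Sibbel \cite{ES} and for stably finite classifiable algebras by Ivanov and Raad \cite{IR}. The latter are built as inductive limits, whereas our concern is with models coming from a single homeomorphism.

Sections~\ref{sec:prelim} and~\ref{sec:class} fix notation and state the results we quote. The blow-up is carried out in Section~\ref{sec:blowup}, and the theorem on crossed products is deduced in Section~\ref{sec:crossed}. Section~\ref{sec:K} computes the $K$-theory of orbit-breaking subalgebras. Sections~\ref{sec:projless} and~\ref{sec:rr0} apply this to the projectionless and the real rank zero case.

\section{Minimal systems and orbit-breaking relations}\label{sec:prelim}

A \emph{minimal system} $(X,\psi)$ is an infinite compact metric space with a homeomorphism all of whose orbits are dense. Forward and backward orbits are then dense as well, and there are no periodic points. A set is \emph{wandering} if its translates under $\psi$ are pairwise disjoint. Invariant measures are always Borel probability measures, so they vanish on wandering Borel sets.

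\begin{lemma}\label{lem:ext}
Let $\psi$ be a homeomorphism of a compact metric space $X$, and $\pi:X\to M$ an equivariant continuous map onto a minimal system $(M,\varphi)$. Let $E\subset M$ be the complement of the union of the translates of a wandering Borel set. If $\pi^{-1}(E)$ is dense in $X$ and $\pi$ is injective on it, then $\psi$ is minimal and $\pi$ identifies the simplices of invariant measures.
\end{lemma}

\begin{proof}
A non-empty closed invariant subset of $X$ maps onto $M$. It therefore contains $\pi^{-1}(E)$, and so equals $X$. The invariant measures of the two systems are carried by $\pi^{-1}(E)$ and $E$, and $\pi$ is an equivariant homeomorphism between these sets.
\end{proof}

Given a minimal system $(X,\psi)$, we write $A=C(X)\rtimes_\psi\Z$, with $ufu^*=f\circ\psi^{-1}$. For a closed wandering set $Y$, the \emph{orbit-breaking relation} $\mathcal R_Y$ is the equivalence relation generated by the pairs $(x,\psi(x))$ with $x\notin Y$. It is open in the orbit relation, hence \'etale and amenable. It is minimal because each class contains a forward or backward orbit. Its $\Cs$-algebra is
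\[
A_Y=\Cs\big(C(X),\,uC_0(X\setminus Y)\big)\subset A,
\]
which is also the crossed product by the partial homeomorphism $\psi|_{X\setminus Y}$. We allow $Y=\emptyset$, in which case $A_Y=A$.

For a non-empty compact metric space $W$, put $\tilde K^0(W)=K^0(W)/\Z[1]$ and $\tilde K^1(W)=K^1(W)$. The unreduced suspension is denoted $\Sigma W$. There are natural isomorphisms $\tilde K^j(\Sigma W)\cong\tilde K^{j+1}(W)$, with indices modulo two. The $K$-theory of a locally compact space is taken with compact supports.

\section{Classification and the Elliott invariant}\label{sec:class}

Let $(X,\psi)$ be a minimal system with $\dim X<\infty$, and let $Y$ be a closed wandering set, possibly empty. We use the following known facts.

\begin{enumerate}
\item[(C1)] $A_Y$ is classifiable. This holds for the crossed product by any minimal partial homeomorphism of an infinite finite-dimensional compact metric space \cite[Section 7]{Gef}. For $Y=\emptyset$ it is due to Toms and Winter \cite{TW}.
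\item[(C2)] Restriction to $C(X)$ identifies the tracial state space $T(A_Y)$ with the simplex of $\psi$-invariant measures.
\item[(C3)] A non-zero $g\in K_0(A_Y)$ is positive if and only if $\tau(g)>0$ for every $\tau\in T(A_Y)$. Moreover, $A_Y$ has real rank zero if and only if $K_0(A_Y)$ has uniformly dense image in $\mathrm{Aff}(T(A_Y))$. Both statements hold in any classifiable algebra with a trace, by \cite{Win} and \cite[Section 4 and Theorem 7.2]{Ror}.
\end{enumerate}

For (C2), recall that tracial states correspond to the $\mathcal R_Y$-invariant measures \cite[II.5.4]{Ren}, that is, to those with $\mu(\psi(B))=\mu(B)$ for Borel sets $B\subset X\setminus Y$. Taking $B=X\setminus Y$ shows that this also holds for $B=Y$. The disjoint sets $\psi^n(Y)$, $n\geq0$, thus have equal measure. So they are null, and $\mu$ is $\psi$-invariant.

Let $\alpha=(\psi^{-1})^*$, and let $i:K^*(X\setminus Y)\to K^*(X)$ be induced by extension by zero. Exel's sequence \cite[Theorem 7.1]{Exel} is the exact sequence
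\begin{equation}\label{eq:exel}
\vcenter{\xymatrix@C=3.2pc{
K^0(X\setminus Y)\ar[r]^-{(1-\alpha)i}&K^0(X)\ar[r]&K_0(A_Y)\ar[d]\\
K_1(A_Y)\ar[u]&K^1(X)\ar[l]&K^1(X\setminus Y),\ar[l]_-{(1-\alpha)i}}}
\end{equation}
in which the maps $K^j(X)\to K_j(A_Y)$ come from $C(X)\subset A_Y$. For $Y=\emptyset$ it is the Pimsner--Voiculescu sequence \cite{PV}, valid for every homeomorphism of a compact metric space. Note that $1-\alpha$ and $1-\psi^*$ have the same kernel and the same image.

\section{Blowing up an invariant line}\label{sec:blowup}

For each $k\geq1$ there is a minimal $C^\infty$-diffeomorphism $\varphi$ of $S^3$ with exactly $k$ ergodic invariant measures. This is due to Fathi and Herman \cite{FH} for $k=1$ and to Windsor \cite{Wind} in general. We fix such a $\varphi$ and prove the following.

\begin{theorem}\label{thm:blowup}
Let $W$ be a path-connected compact metric space, $\beta$ a homeomorphism of $W$ with a fixed point $*$, and $k\geq1$. There is a minimal system $(X,\psi)$ with exactly $k$ ergodic invariant measures such that
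\begin{enumerate}
\item $X$ is connected and $\dim X\leq\max\{3,1+\dim W\}$;
\item there is an isomorphism $K^*(X)\cong K^*(\Sigma W)$ which preserves $[1]$ and carries $\psi^*$ to $(\Sigma\beta)^*$;
\item $X$ contains a wandering copy of $W$.
\end{enumerate}
\end{theorem}

We identify $\R^3$ with $\C\times\R$ and call $\{0\}\times\R$ the \emph{axis}. The first lemma provides the line, together with coordinates around it.

\begin{lemma}\label{lem:tube}
There are an open disc $D\subset\C$ about $0$ and a local $C^1$-diffeomorphism $e:D\times\R\to S^3$ such that $e(z,t+1)=\varphi(e(z,t))$ and the curve $\gamma(t)=e(0,t)$ is injective.
\end{lemma}

\begin{proof}
Write $S^3=\R^3\cup\{\infty\}$ with $\varphi(0)\neq\infty$. Having no fixed point, $\varphi$ preserves orientation. By the disc theorem \cite[Chapter 8, \S3]{Hir}, two orientation-preserving embeddings of a closed $3$-ball in a connected oriented $3$-manifold differ by a compactly supported diffeomorphism. Applied in $\R^3\setminus\{0\}$, this gives a diffeomorphism $f$ of $\R^3$ with $f(z,t)=(z,t)$ and $f(z,t+1)=\varphi(z,t)$ for $(z,t)$ near $0$. For a small disc $D$ and $\xi,\eta\in\R^3$, put
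\[
e(z,t)=f(z,t)+t^2(1-t)^2(\xi+t\eta),\qquad z\in D,\quad 0\leq t\leq1.
\]
The rule $e(z,t+1)=\varphi(e(z,t))$ extends this to a $C^1$ map on $D\times\R$, which is a local diffeomorphism when $(\xi,\eta)$ is small.

Suppose that $\gamma$ is not injective. As $\varphi$ has no periodic points, $\gamma(t)=\varphi^n(\gamma(s))$ for some $n\in\Z$ and $0\leq s<t<1$. If $s>0$, the formula for $e$ expresses $(\xi,\eta)$ smoothly in terms of $(s,t,\gamma(s),\gamma(t))$, and hence, for fixed $n$, in terms of the five real parameters $(s,t,\gamma(s))$. If $s=0$, then $\gamma(t)=\varphi^n(0)$ expresses $\xi$ smoothly in terms of the four parameters $(t,\eta)$. So the bad pairs $(\xi,\eta)$ form a null set in $\R^6$, and we choose a small pair outside it.
\end{proof}

Next comes the local model for the blow-up. Its fibre is the wedge
\[
V=(\T\times\{*\})\cup(\{1\}\times W)\subset\T\times W.
\]
The circle will remove the top class of $S^3$, and $W$ will supply the new $K$-theory.

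\begin{lemma}\label{lem:model}
There is a continuous map $h:(\C\setminus\{0\})\times\R\to W$ with $h(z,t+1)=\beta(h(z,t))$ such that the closure $N$ of
\[
\{(z,t,z/|z|,h(z,t))\mid z\neq0,\ t\in\R\}\subset\C\times\R\times\T\times W
\]
meets $\{z=0\}$ exactly in $\{0\}\times\R\times V$.
\end{lemma}

\begin{proof}
Choose a dense sequence $(t_j,w_j)_{j\geq1}$ in $[0,1]\times W$. Let $B_j$ be the closed ball of radius $8^{-j}$ about $(2^{-j},t_j)\in\C\times\R$. The balls $B_j+(0,n)$, for $j\geq1$ and $n\in\Z$, are disjoint and form a locally finite family in the complement of the axis. On $B_j$, let $h$ run radially along a path from $w_j$ at the centre to $*$ on the boundary. Extend $h$ to the translates by equivariance, and put $h=*$ elsewhere.

Off the balls $h=*$, while on them $z/|z|\to1$ as $z\to0$. Hence every limit point over the axis lies in $\{0\}\times\R\times V$. Conversely, the centres of the balls yield all the points $(0,t,1,w)$, and approaching the axis from a direction $\theta\neq1$ yields $(0,t,\theta,*)$.
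\end{proof}

Let $I\subset\R$ be a non-empty bounded open interval. Form $N_I$ from $N$ by collapsing $\{(0,t)\}\times V$ to a point for each $t\notin I$. This is a closed equivalence relation. The projection $N_I\to\C\times\R$ is proper, and is a homeomorphism over the complement of $\{0\}\times\bar I$.

The local homeomorphism $e$ is injective on the compact set $\{0\}\times\bar I$, hence on an open neighbourhood $U$ of it. Let $X_I$ be the space obtained by using $e$ to glue the part of $N_I$ over $U$ to $S^3\setminus\gamma(\bar I)$. It is compact and metrizable, and does not depend on $U$. As a set,
\[
X_I=(S^3\setminus\gamma(I))\sqcup(I\times V).
\]
Write $\pi_I:X_I\to S^3$ for the projection. For $J\subset I$, further collapsing gives a continuous surjection $X_I\to X_J$. Since $e$ and $h$ are equivariant, $\varphi$ and $(z,t,\theta,w)\mapsto(z,t+1,\theta,\beta(w))$ together define a homeomorphism $\psi_I:X_I\to X_{I+1}$. We set
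\[
X=\varprojlim_I X_I,\qquad\psi=\varprojlim_I\psi_I .
\]
The intervals $(-n,n)$ are cofinal, so $X$ is compact and metrizable.

There is a continuous map $\R\times W\to X_I$ sending $(t,w)$ to $(0,t,1,w)$ if $t\in I$, and to $\gamma(t)$ otherwise. For any interval $[a,b]\supset I$, its restriction to $[a,b]\times W$ is constant on each end, and so defines a map
\[
\sigma_I:\Sigma W\to X_I .
\]
Moving $a$ and $b$ changes $\sigma_I$ by a homotopy.

\begin{lemma}\label{lem:stage}
The map $\sigma_I^*:K^*(X_I)\to K^*(\Sigma W)$ is an isomorphism.
\end{lemma}

\begin{proof}
Take $[a,b]=\bar I$, so that $\sigma_I$ is a homeomorphism onto a closed set $S\subset X_I$. It suffices to show that $K^*(X_I\setminus S)=0$.

Choose $\varepsilon>0$ with $\{|z|\leq\varepsilon\}\times\bar I\subset U$, and a continuous function $r:\R\to[0,\varepsilon/2]$ which is positive exactly on $I$. Then $O=\{e(z,t)\mid |z|<r(t)\}$ is an open $3$-cell. The collapse of $S^3$ onto the one-point compactification of $O$ has degree $\pm1$, so $K^*(O)\to\tilde K^*(S^3)$ is an isomorphism. Hence $B=S^3\setminus O$ has the $K$-theory of a point. It follows that $K^*(B\setminus L)=0$, where $L$ is the arc $\{e(r(t),t)\mid t\in\bar I\}$.

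Define $p:X_I\to B$ by pushing away from the axis,
\[
p(z,t,\theta,w)=e\big(z+r(t)(1-|z|/\varepsilon)\,\theta,\ t\big)\qquad\text{for }|z|\leq\varepsilon,\ t\in\bar I,
\]
and by $p=\pi_I$ elsewhere. This map is continuous, sends $S$ onto $L$, and sends $X_I\setminus S$ bijectively onto $B\setminus L$. As $X_I$ is compact, the last bijection is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $\pi:X\to S^3$ be the projection and $E=S^3\setminus\gamma(\R)$. The line $\gamma(\R)$ is the union of the translates of the wandering set $\gamma([0,1))$, and $\pi$ is injective on $\pi^{-1}(E)$. The set $E$ is dense in $S^3$, since $\gamma(\R)$ is Lebesgue null, and $S^3\setminus\gamma(\bar I)$ is dense in $X_I$ by the definition of $N$. So $E$ is dense in every $X_I$, which means that $\pi^{-1}(E)$ is dense in $X$. By Lemma~\ref{lem:ext}, $\psi$ is minimal and has $k$ ergodic measures.

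Each $X_I$ is connected, as $\pi_I$ has connected fibres. It is also a countable union of compact sets which embed in $S^3$ or in $\R\times V$, so $\dim X_I\leq\max\{3,1+\dim W\}$. Both properties pass to the inverse limit, giving (1).

For $J\subset I$, the composite of $\sigma_I$ with $X_I\to X_J$ is homotopic to $\sigma_J$. By Lemma~\ref{lem:stage} and continuity of $K$-theory, the maps $\sigma_I^*$ therefore define an isomorphism $K^*(X)\to K^*(\Sigma W)$. It carries $\psi^*$ to $(\Sigma\beta)^*$ because $\psi_I\circ\sigma_I\simeq\sigma_{I+1}\circ\Sigma\beta$. This is (2). For (3), the fibre $\pi^{-1}(\gamma(0))\cong V$ is wandering and contains $W$.
\end{proof}

\section{Projectionless crossed products}\label{sec:crossed}

We first record the easy restriction on the $K$-groups, by the same rank count as in \cite{DPS}.

\begin{proposition}\label{prop:necessary}
If $\psi$ is a homeomorphism of a non-empty compact metric space $X$ with finitely generated $K$-theory, then $K_j(C(X)\rtimes_\psi\Z)\cong\Z^d\oplus F_j$ for $j=0,1$, with $d\geq1$ and $F_0,F_1$ finite.
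\end{proposition}

\begin{proof}
By \eqref{eq:exel}, the group $K_j$ is an extension of the kernel of $1-\psi^*$ on $K^{j+1}(X)$ by its cokernel on $K^j(X)$. An endomorphism of a finitely generated abelian group has kernel and cokernel of equal rank. Hence $K_0$ and $K_1$ are finitely generated and of the same rank. This rank is positive because $[1]\in K^0(X)$ is fixed and has infinite order.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\geq1$ and let $F_0,F_1$ be finite abelian groups. There is a uniquely ergodic minimal system $(X,\psi)$, with $X$ connected, of dimension at most three and with finitely generated $K$-theory, such that $A=C(X)\rtimes_\psi\Z$ has the following properties.
\begin{enumerate}
\item $A$ is classifiable and has a unique tracial state $\tau$.
\item $K_0(A)\cong\Z^d\oplus F_0$, with $[1]=(1,0,\dots,0)$, and $K_1(A)\cong\Z^d\oplus F_1$.
\item $\tau(n_1,\dots,n_d,g)=n_1$, and $K_0(A)_+$ consists of $0$ and the elements with $n_1>0$.
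\item The only projections in $A$ are $0$ and $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C_n$ be a set of $n$ points, permuted cyclically. Then
\[
P_n:=\tilde K^0(C_n)\cong\Z[x]/(1+x+\dots+x^{n-1}),
\]
with the permutation acting as $x$. On $P_n\cong\Z^{n-1}$ the map $1-x$ has the finite cokernel $\Z/n\Z$, and is therefore injective.

Write $F_0=\bigoplus_i\Z/n_i\Z$ and $F_1=\bigoplus_j\Z/m_j\Z$. Let $W$ be the wedge of $d-1$ circles, the graphs $\Sigma C_{n_i}$ and the two-dimensional complexes $\Sigma\Sigma C_{m_j}$, each suspension being attached at one of its poles. An empty wedge is a point. Let $\beta$ be the identity on the circles and the suspended cyclic permutation on the other pieces. Theorem~\ref{thm:blowup} with $k=1$ gives a uniquely ergodic minimal system on a connected space $X$ of dimension at most three, with
\[
K^0(X)\cong\Z[1]\oplus\Z^{d-1}\oplus\bigoplus_iP_{n_i},\qquad K^1(X)\cong\bigoplus_jP_{m_j}.
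\]
Here we have identified $\tilde K^0(X)$ with the classes of rank zero, so the first coordinate is the rank. The map $\psi^*$ is the identity on $\Z[1]\oplus\Z^{d-1}$ and is $x$ on each $P_n$.

Thus $1-\psi^*$ has kernel $\Z^d$ and cokernel $\Z^d\oplus F_0$ on $K^0(X)$, and has kernel $0$ and cokernel $F_1$ on $K^1(X)$. By \eqref{eq:exel}, the map $K^0(X)\to K_0(A)$ is onto and identifies $K_0(A)$ with $\Z^d\oplus F_0$. There is also an exact sequence $0\to F_1\to K_1(A)\to\Z^d\to0$, which splits. This proves (2).

Part (1) is (C1) and (C2). The trace of a class from $K^0(X)$ is its rank, which with (C3) gives (3). Finally, $\tau$ is faithful and integer-valued on projections, which gives (4).
\end{proof}

\section{The $K$-theory of orbit-breaking subalgebras}\label{sec:K}

One computation serves for both of the remaining theorems.

\begin{lemma}\label{lem:break}
Let $(X,\psi)$ be a minimal system such that $\dim X<\infty$, $K^1(X)=0$, and the rank map $K^0(X)\to C(X,\Z)$ is an isomorphism. Let $Y$ be a non-empty connected closed wandering set. Then $K_0(A)=C(X,\Z)/(1-\alpha)C(X,\Z)$ and
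\[
K_0(A_Y)\cong K_0(A)\oplus\tilde K^0(Y),\qquad K_1(A_Y)\cong K^1(Y).
\]
The class of the unit is $([1],0)$, each trace satisfies $\tau(g,y)=\tau(g)$, and the positive cone is $\{0\}\cup\{(g,y)\mid g\in K_0(A)_+,\ g\neq0\}$.
\end{lemma}

\begin{proof}
The formula for $K_0(A)$ follows from the Pimsner--Voiculescu sequence. Consider the exact sequence of the pair $(X,Y)$,
\[
0\to K^1(Y)\to K^0(X\setminus Y)\xrightarrow{\ i\ }C(X,\Z)\to K^0(Y)\to K^1(X\setminus Y)\to0 .
\]
As $Y$ is connected, the image of $C(X,\Z)$ in $K^0(Y)$ is $\Z[1]$. So $K^1(X\setminus Y)\cong\tilde K^0(Y)$, and the image of $i$ is a complement to the constants in $C(X,\Z)$. By minimality, the constants are the kernel of $1-\alpha$. Hence $(1-\alpha)i$ has the same kernel as $i$ and the same image as $1-\alpha$. Now \eqref{eq:exel} gives $K_1(A_Y)\cong K^1(Y)$ and an exact sequence
\[
0\to\coker(1-\alpha)\to K_0(A_Y)\to\tilde K^0(Y)\to0 .
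\]
Because $C(X)\subset A_Y\subset A$, this is split by the map $K_0(A_Y)\to K_0(A)=\coker(1-\alpha)$. By (C2), the traces of $A_Y$ are the restrictions of those of $A$, so they factor through this map. The positive cone is then given by (C3).
\end{proof}

The next lemma, which supplies the sets $Y$, is folklore.

\begin{lemma}\label{lem:Y}
For countable abelian groups $G_0,G_1$ there is a connected finite-dimensional compact metric space $Y$ with $\tilde K^j(Y)\cong G_j$ for $j=0,1$.
\end{lemma}

\begin{proof}
Write a countable abelian group $G$ as the cokernel of an injection $\rho:F'\to F$ of free abelian groups with countable bases $\Lambda'$ and $\Lambda$. Let $S$ and $S'$ be the one-point compactifications of $\Lambda\times\R^2$ and $\Lambda'\times\R^2$. Their reduced $K$-groups are $(F,0)$ and $(F',0)$. For each matrix entry $\rho_{\lambda\lambda'}$ choose $|\rho_{\lambda\lambda'}|$ open discs in $\{\lambda\}\times\R^2$, all the discs being disjoint. Map each of them homeomorphically onto $\{\lambda'\}\times\R^2$, with orientation the sign of $\rho_{\lambda\lambda'}$, and send the rest of $S$ to $\infty$. Each $\lambda'$ involves only finitely many discs, so this is a continuous map $S\to S'$, and it induces $\rho$. Its mapping cone $M_G$ is connected and finite-dimensional, with $\tilde K^0(M_G)\cong\ker\rho=0$ and $K^1(M_G)\cong G$. Take $Y=\Sigma M_{G_0}\vee M_{G_1}$.
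\end{proof}

\section{Orbit-breaking algebras without projections}\label{sec:projless}

\begin{theorem}\label{thm:projless}
Let $G_0,G_1$ be countable abelian groups and $\Delta$ a finite-dimensional simplex. There are a minimal system $(X,\psi)$ and a non-empty closed wandering set $Y$ such that $A_Y$ is classifiable, has no projections other than $0$ and $1$, and satisfies
\[
K_0(A_Y)\cong\Z\oplus G_0,\qquad K_1(A_Y)\cong G_1,\qquad T(A_Y)\cong\Delta .
\]
The class of the unit is $(1,0)$, each trace sends $(n,g)$ to $n$, and the positive cone is $\{0\}\cup\{(n,g)\mid n>0\}$.
\end{theorem}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:Y}. Apply Theorem~\ref{thm:blowup} with $W$ the cone on $Y$, with $\beta=\id$, and with $k$ the number of extreme points of $\Delta$. Then $X$ is connected and finite-dimensional, and contains $Y$ as a wandering set. Since $\Sigma W$ is contractible, $K^0(X)=\Z[1]$ and $K^1(X)=0$. So Lemma~\ref{lem:break} applies with $K_0(A)=\Z[1]$. Together with (C1) and (C2), it gives classifiability and the stated invariant. The traces are faithful and integer-valued on projections, so there are no non-trivial projections.
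\end{proof}

As in \cite{DPS}, the class of the unit can be changed to $(m,0)$ for any $m\geq1$. The product of $\mathcal R_Y$ with the full relation on $m$ points is minimal and amenable, and its $\Cs$-algebra is $M_m(A_Y)$, whose traces send $(n,g)$ to $n/m$. By classification, every classifiable algebra with this invariant is isomorphic to $M_m(A_Y)$.

\begin{remark}
Theorem~\ref{thm:blowup} does not require finite generation, or that $\beta$ have finite order. With $Y$ as in Lemma~\ref{lem:Y}, the choice $W=\Sigma Y$, $\beta=\id$ gives a minimal homeomorphism of a connected finite-dimensional space with $K$-groups $(\Z\oplus G_0,G_1)$. This answers Question~A of \cite{DPS-K} for all countable groups. If instead $W$ is the one-point compactification of $\Z\times(\Sigma Y\setminus\{\mathrm{pt}\})$ and $\beta$ is the shift, then $\tilde K^j(X)\cong G_j[x,x^{-1}]$, on which $1-x$ is injective with cokernel $G_j$. The proof of Theorem~\ref{thm:main} then gives a classifiable projectionless crossed product with $K$-groups $(\Z\oplus G_0,\Z\oplus G_1)$.
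\end{remark}

\section{Orbit-breaking algebras of real rank zero}\label{sec:rr0}

Here we blow up an orbit of a Cantor system. Extensions of Cantor systems with intervals or cubes as fibres were constructed in \cite{Flo,GJ,DPS-NH}. For our purposes a semicocycle extension is enough.

\begin{lemma}\label{lem:cantor}
Let $(\Omega,\varphi)$ be a Cantor minimal system and $W$ a contractible finite-dimensional compact metric space. There is a finite-dimensional minimal system $(X,\psi)$ containing a wandering copy of $W$, with $K^1(X)=0$, and a factor map $\pi:X\to\Omega$ which identifies the invariant measures and induces an isomorphism $C(\Omega,\Z)\to K^0(X)$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$ and partition $\Omega\setminus\{x_0\}$ into non-empty clopen sets $U_j\subset\Omega$ converging to $x_0$. Choose a sequence $(w_j)$ having every point of $W$ as a cluster point. Then
\[
\Omega'=(\{x_0\}\times W)\cup\bigcup_j(U_j\times\{w_j\})\subset\Omega\times W
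\]
is compact, and the projection $q:\Omega'\to\Omega$ is a homeomorphism over $\Omega\setminus\{x_0\}$. Let $\psi$ be the shift on
\[
X=\{(y_n)\in(\Omega')^{\Z}\mid q(y_{n+1})=\varphi(q(y_n))\text{ for all }n\},
\]
and put $\pi(y)=q(y_0)$. The fibres of $\pi$ are wandering. They are copies of $W$ over the orbit of $x_0$, and single points over its complement $E$. By Hurewicz's theorem on maps that lower dimension, $\dim X\leq\dim W$.

Pick $x_j\in U_j\cap E$. The point of $X$ with $y_0=(x_0,w)$ is the limit of the points $\pi^{-1}(x_j)$ along any subsequence for which $w_j\to w$. So the invariant set $\pi^{-1}(E)$ is dense, and Lemma~\ref{lem:ext} applies.

A vector bundle on $X$ is trivial on each fibre of $\pi$, and a map $X\to U(n)$ is null-homotopic on each fibre. Both properties persist on a neighbourhood of the fibre, and so hold over each set of some finite clopen partition of $\Omega$. Hence $K^1(X)=0$ and $C(\Omega,\Z)\to K^0(X)$ is onto. Taking ranks shows that it is injective.
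\end{proof}

\begin{theorem}\label{thm:rr0}
Let $G_0,G_1$ be countable abelian groups, and let $H$ be a countable non-cyclic simple dimension group with order unit $1_H$. There are a minimal system $(X,\psi)$ and a non-empty closed wandering set $Y$ such that $A_Y$ is classifiable, has real rank zero, and satisfies
\[
K_0(A_Y)\cong H\oplus G_0,\qquad K_1(A_Y)\cong G_1 .
\]
The class of the unit is $(1_H,0)$, and the positive cone is $\{0\}\cup\{(h,g)\mid h\in H_+,\ h\neq0\}$.
\end{theorem}

\begin{proof}
By \cite[Theorem 5.5 and Corollary 6.3]{HPS}, there is a Cantor minimal system $(\Omega,\varphi)$ such that $C(\Omega,\Z)/(1-\varphi^*)C(\Omega,\Z)$ is isomorphic to $H$ as an ordered group with unit, and integration identifies the invariant measures with the states of $H$. Take $Y$ from Lemma~\ref{lem:Y}, and apply Lemma~\ref{lem:cantor} with $W$ the cone on $Y$. The fibres of $\pi$ are connected, so $K^0(X)=C(\Omega,\Z)=C(X,\Z)$ and Lemma~\ref{lem:break} applies. It gives $K_0(A)=H$ and the stated groups and unit. By (C1) and (C2), $A_Y$ is classifiable and its traces are the states of $H$.

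In a non-cyclic simple dimension group, the non-zero positive elements are those on which every state is strictly positive, and the group has dense image in the continuous affine functions on its state space \cite[Chapter 4]{Eff}. By (C3), $A_Y$ has the stated positive cone and has real rank zero.
\end{proof}

The traces of a stably finite classifiable algebra of real rank zero are exactly the states of its $K_0$-group. So, by classification, every classifiable algebra of real rank zero with this ordered $K$-theory and unit is isomorphic to $\Cs(\mathcal R_Y)$.

\begin{thebibliography}{99}

\bibitem{AAF}
M.~S. Adamo, D.~E. Archey, M.~Forough, M.~C. Georgescu, J.~A Jeong, K.~R. Strung, and M.~G. Viola.
$\Cs$-algebras associated to homeomorphisms twisted by vector bundles over finite dimensional spaces.
arXiv:2202.10311, 2022.

\bibitem{DPS-Z}
R.~J. Deeley, I.~F. Putnam, and K.~R. Strung.
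Constructing minimal homeomorphisms on point-like spaces and a dynamical presentation of the Jiang--Su algebra.
\emph{J. Reine Angew. Math.}, 742:241--261, 2018.

\bibitem{DPS-NH}
R.~J. Deeley, I.~F. Putnam, and K.~R. Strung.
Non-homogeneous extensions of Cantor minimal systems.
arXiv:1907.04153, 2019.

\bibitem{DPS-K}
R.~J. Deeley, I.~F. Putnam, and K.~R. Strung.
Minimal homeomorphisms and topological $K$-theory.
arXiv:2012.10950, 2020.

\bibitem{DPS}
R.~J. Deeley, I.~F. Putnam, and K.~R. Strung.
Classifiable $\Cs$-algebras from minimal $\Z$-actions and their orbit-breaking subalgebras.
arXiv:2012.10947, 2020.

\bibitem{DD}
T.~Downarowicz and F.~Durand.
Factors of Toeplitz flows and other almost 1--1 extensions over group rotations.
\emph{Math. Scand.}, 90:57--72, 2002.

\bibitem{Eff}
E.~G. Effros.
\emph{Dimensions and $\Cs$-algebras}.
CBMS Regional Conf. Ser. in Math. 46. Amer. Math. Soc., 1981.

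\bibitem{EGLN}
G.~A. Elliott, G.~Gong, H.~Lin, and Z.~Niu.
On the classification of simple amenable $\Cs$-algebras with finite decomposition rank, II.
arXiv:1507.03437, 2015.

\bibitem{ES}
S.~Evington and P.~Sibbel.
Every classifiable simple $\Cs$-algebra has a $\Cs$-diagonal.
arXiv:2611.04648, 2026.

\bibitem{Exel}
R.~Exel.
Circle actions on $\Cs$-algebras, partial automorphisms, and a generalized Pimsner--Voiculescu exact sequence.
\emph{J. Funct. Anal.}, 122:361--401, 1994.

\bibitem{FH}
A.~Fathi and M.~R. Herman.
Existence de diff\'eomorphismes minimaux.
\emph{Ast\'erisque}, 49:37--59, 1977.

\bibitem{Flo}
E.~E. Floyd.
A nonhomogeneous minimal set.
\emph{Bull. Amer. Math. Soc.}, 55:957--960, 1949.

\bibitem{Gef}
S.~Geffen.
Nuclear dimension of crossed products associated to partial dynamical systems.
\emph{J. Funct. Anal.}, 281, 2021. arXiv:2002.03287.

\bibitem{GJ}
R.~Gjerde and {\O}.~Johansen.
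$\Cs$-algebras associated to non-homogeneous minimal systems and their $K$-theory.
\emph{Math. Scand.}, 85:87--104, 1999.

\bibitem{GM}
E.~Glasner and M.~Megrelishvili.
Todor\v{c}evi\'c' trichotomy and a hierarchy in the class of tame dynamical systems.
arXiv:2011.04376, 2020.

\bibitem{GW}
S.~Glasner and B.~Weiss.
On the construction of minimal skew products.
\emph{Israel J. Math.}, 34:321--336, 1979.

\bibitem{GLN}
G.~Gong, H.~Lin, and Z.~Niu.
Classification of finite simple amenable $\mathcal Z$-stable $\Cs$-algebras.
arXiv:1501.00135, 2015.

\bibitem{HPS}
R.~H. Herman, I.~F. Putnam, and C.~F. Skau.
Ordered Bratteli diagrams, dimension groups and topological dynamics.
\emph{Internat. J. Math.}, 3:827--864, 1992.

\bibitem{Hir}
M.~W. Hirsch.
\emph{Differential topology}.
Graduate Texts in Math. 33. Springer, 1976.

\bibitem{IR}
N.~A. Ivanov and A.~I. Raad.
Every classifiable stably finite $\Cs$-algebra has an untwisted \'etale groupoid model.
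arXiv:2611.16079, 2026.

\bibitem{Ket}
A.~Kettner.
Cuntz--Pimsner algebras of partial automorphisms twisted by vector bundles II: Nuclear dimension.
arXiv:2506.16630, 2025.

\bibitem{Li}
X.~Li.
Every classifiable simple $\Cs$-algebra has a Cartan subalgebra.
\emph{Invent. Math.}, 219:653--699, 2020.

\bibitem{PV}
M.~Pimsner and D.~Voiculescu.
Exact sequences for $K$-groups and Ext-groups of certain cross-product $\Cs$-algebras.
\emph{J. Operator Theory}, 4:93--118, 1980.

\bibitem{Put89}
I.~F. Putnam.
The $\Cs$-algebras associated with minimal homeomorphisms of the Cantor set.
\emph{Pacific J. Math.}, 136:329--353, 1989.

\bibitem{Put98}
I.~F. Putnam.
On the $K$-theory of $\Cs$-algebras of principal groupoids.
\emph{Rocky Mountain J. Math.}, 28:1483--1518, 1998.

\bibitem{Ren}
J.~Renault.
\emph{A groupoid approach to $\Cs$-algebras}.
Lecture Notes in Math. 793. Springer, 1980.

\bibitem{Ror}
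M.~R{\o}rdam.
The stable and the real rank of $\mathcal Z$-absorbing $\Cs$-algebras.
\emph{Internat. J. Math.}, 15:1065--1084, 2004.

\bibitem{TWW}
A.~Tikuisis, S.~White, and W.~Winter.
Quasidiagonality of nuclear $\Cs$-algebras.
\emph{Ann. of Math. (2)}, 185:229--284, 2017.

\bibitem{TW}
A.~S. Toms and W.~Winter.
Minimal dynamics and $K$-theoretic rigidity: Elliott's conjecture.
\emph{Geom. Funct. Anal.}, 23:467--481, 2013.

\bibitem{Wind}
A.~Windsor.
Minimal but not uniquely ergodic diffeomorphisms.
In \emph{Smooth ergodic theory and its applications}, Proc. Sympos. Pure Math. 69, pages 809--824. Amer. Math. Soc., 2001.

\bibitem{Win}
W.~Winter.
Nuclear dimension and $\mathcal Z$-stability of pure $\Cs$-algebras.
\emph{Invent. Math.}, 187:259--342, 2012.

\end{thebibliography}

\end{document}
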